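\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}[1]{{\bf #1}}
\newcommand{\umagdim}{\overline{\dim}_{\mathrm{Mag}}}
\newcommand{\uboxdim}{\overline{\dim}_{\mathrm{Mink}}}
\newcommand{\lmagdim}{\underline{\dim}_{\mathrm{Mag}}}
\newcommand{\lboxdim}{\underline{\dim}_{\mathrm{Mink}}}
\newcommand{\magdim}{\dim_{\mathrm{Mag}}}
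\newcommand{\boxdim}{\dim_{\mathrm{Mink}}}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks[3]

\title[Magnitude, entropy, and dimensions]{Magnitude, entropy, and
  dimensions of spaces of $p$-negative type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Meckes proved that magnitude dimension and Minkowski dimension
  coincide in Euclidean space.  They are now known to differ for some
  spaces of negative type.  We show that the theorem holds for compact
  spaces of $p$-negative type for every $p>1$, and so in
  infinite-dimensional Hilbert space and in $L_p$ for $1<p\le2$.  The
  upper dimensions always agree, and the lower ones agree whenever the
  upper ones are finite.  Without finiteness, we find the sharp
  inequality between the lower dimensions.  The proof bounds magnitude
  by the Wills functional.  It also shows that the best constant
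  comparing magnitude with maximum diversity in $\R^n$ is exponential
  in $n$.
\end{abstract}

\maketitle

\section{Introduction}

Leinster's magnitude \cite{Leinster} assigns to a compact metric space
$A$ of negative type a number $\abs{A}\in[1,\infty]$, which may be read
as an effective number of points.  Writing $tA$ for $A$ with its
distances multiplied by $t$, the exponent of growth of $\abs{tA}$ as
$t\to\infty$ is the magnitude dimension of $A$, first studied in
\cite{LW}.  Meckes \cite{Meckes-dim} proved that it is never smaller
than the Minkowski dimension, and that the two are equal for subsets of
$\R^n$, for ultrametric spaces, and for homogeneous spaces.  He asked
whether they are equal for all spaces of negative type.

The answer is no.  Compact spaces of infinite magnitude were found in
$\ell_1$ by Leinster and Meckes \cite{LM-extremal} and among trees by
Bouafia \cite{Bouafia}, and Pendyala \cite[Theorem 5.8]{Pendyala} has
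constructed a space of negative type with Minkowski dimension $0$ and
magnitude dimension $\infty$.  These examples leave open the case of
Hilbert space.  The Euclidean proof does not reach it, because it rests
on an equivalence of capacities \cite[Corollary 3.3.4]{AdHe} whose
constant depends on $n$.  Dimension-free upper bounds on magnitude are
known in terms of the intrinsic volumes of the convex hull
\cite{Meckes-iv,Meckes-HT}, but the convex hull does not remember the
dimension of a set.

The main result of this paper, Theorem \ref{T:main}, is that the
counterexamples are confined to the endpoint of a natural scale.  A
space $(A,d)$ has $p$-negative type if $d^p$ is of negative type, a
condition which gets stronger as $p$ increases.  We prove that if $A$
is compact and has $p$-negative type for some $p>1$, then
\[
  \umagdim A=\uboxdim A,
\]
and that the lower dimensions are also equal if this number is finite.
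In particular, whenever the Minkowski dimension exists it is the
magnitude dimension.  No ambient space is involved.  The theorem
contains the Euclidean and ultrametric results of \cite{Meckes-dim},
and applies to all compact subsets of Hilbert space and of $L_p$,
$1<p\le2$.

One would like to drop the finiteness assumption for the lower
dimensions, but this turns out to be impossible.  The correct statement
is that if the $\eps$-entropy of $A$ grows with order $\beta<p$ in
$1/\eps$, then
\[
  \lboxdim A\le\lmagdim A\le\frac{p}{p-\beta}\,\lboxdim A .
\]
The factor is optimal for all $p$ and $\beta$, and when $\beta=p$ the
magnitude may be infinite at every scale.  Our estimates also give a
quantitative form of the comparison between magnitude and maximum
diversity in \cite[Corollary 6.2]{Meckes-dim}.  We extend it from
$\R^n$ to all doubling spaces of $p$-negative type, with a constant
exponential in the doubling dimension, and we show that exponential
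growth is necessary even in $\R^n$.

In place of capacities we use the Wills functional, in the Gaussian
form due to Vitale \cite{Vitale}.  Its relation to the metric entropy
of nonconvex sets has been studied by Mourtada \cite{Mourtada} and by
Dospolova, Germanskov, and Zaporozhets \cite{DGZ}.  Analogies between
magnitude and the Wills functional of convex sets are discussed in
\cite{LM-extremal,Meckes-HT}.  The new ingredient here is an inequality
bounding the magnitude of an arbitrary set by the Wills functional of
its Schoenberg embedding.

Section \ref{S:type} collects definitions and known facts.  Section
\ref{S:Wills} proves the inequality just mentioned, and Section
\ref{S:entropy} turns it into bounds on magnitude in terms of entropy.
Section \ref{S:dimension} deduces the results on dimension, and Section
\ref{S:sharp} shows that they are sharp.  Section \ref{S:L1} returns to
$p=1$ and treats subsets of $L_1$.  There the equality of dimensions
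survives in finite-dimensional subspaces, and for arbitrary subsets it
survives exactly below dimension $1$.

\section{Spaces of $p$-negative type}\label{S:type}

All metric spaces are nonempty and all measures are real.  For $p>0$, a
metric space $(A,d)$ has \dfn{$p$-negative type} if
$\sum_{i,j}c_ic_j\,d(x_i,x_j)^p\le0$ for all $x_1,\dots,x_n\in A$ and
all real $c_i$ with sum zero.  The case $p=1$ is \dfn{negative type}.
By Schoenberg's work \cite{Schoenberg}, $p$-negative type implies
$q$-negative type for $0<q<p$, and it is equivalent to the existence,
for each finite $B\subseteq A$, of a map $\varphi$ from $B$ to some
$\R^n$ with
\begin{equation}\label{E:Schoenberg}
  \norm{\varphi(x)-\varphi(y)}^2=d(x,y)^p\qquad(x,y\in B).
\end{equation}
For $1\le p\le2$ the space $L_p$ has $p$-negative type
\cite{Schoenberg}, and ultrametric spaces have $p$-negative type for
all $p$.  If $(A,d)$ has negative type and $0<\theta<1$, then
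$(A,d^\theta)$ has $(1/\theta)$-negative type.

Let $A$ be a compact space of negative type.  The \dfn{energy} of a
finite signed measure $\mu$ on $A$ is
$\mathcal{E}(\mu):=\iint e^{-d(x,y)}\,d\mu(x)\,d\mu(y)\ge0$, and the
\dfn{magnitude} of $A$ is
\begin{equation}\label{E:magnitude}
  \abs{A}:=\sup\bigl\{\mathcal{E}(\mu)^{-1}\bigm|\mu(A)=1\bigr\}.
\end{equation}
The supremum is unchanged if only finitely supported measures are
allowed, so $\abs{A}$ is the supremum of the magnitudes of the finite
subsets of $A$; see \cite[Theorem 2.4]{Meckes-pd} and \cite[Sections 3
and 4]{Meckes-dim}.  Allowing only probability measures in
\eqref{E:magnitude} defines the \dfn{maximum diversity} $\abs{A}_+$.
Clearly $\abs{A}_+\le\abs{A}$ and $\abs{A}_+\le e^{\diam A}$.

A set is \dfn{$\eps$-separated} if its distinct points are at distance
greater than $\eps$, and $P(A,\eps)$ denotes the largest cardinality of
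an $\eps$-separated subset of $A$.  Every point of $A$ is within
distance $\eps$ of any maximal $\eps$-separated subset.  Testing with
the uniform measure on a separated set gives
\begin{equation}\label{E:lower}
  \abs{tA}\ge\abs{tA}_+\ge\left(\frac{1}{P(A,\eps)}+e^{-t\eps}\right)^{-1}.
\end{equation}
The \dfn{upper Minkowski} and \dfn{upper magnitude dimensions} are
\[
  \uboxdim A:=\limsup_{\eps\to0^+}\frac{\log P(A,\eps)}{\log(1/\eps)},
  \qquad
  \umagdim A:=\limsup_{t\to\infty}\frac{\log\abs{tA}}{\log t}.
\]
The lower dimensions $\lboxdim A$ and $\lmagdim A$ use $\liminf$
instead, and we write $\boxdim A$ and $\magdim A$ when the limits exist
in $[0,\infty]$.  By \cite[Corollary 7.2]{Meckes-dim}, every compact
space of negative type satisfies
\begin{equation}\label{E:easy}
  \lboxdim A\le\lmagdim A\qquad\text{and}\qquad\uboxdim A\le\umagdim A.
\end{equation}
Spaces of infinite Minkowski dimension can be distinguished by the
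\dfn{metric order} of Kolmogorov and Tikhomirov \cite{KT},
\[
  \beta(A):=\inf\bigl\{q>0\bigm|\log P(A,\eps)=O(\eps^{-q})
  \text{ as }\eps\to0^+\bigr\}.
\]
Note that $\beta(A)=0$ if $\uboxdim A<\infty$.

From here through Section \ref{S:sharp} we fix $p>1$.  The letters $C$
and $c$ denote positive constants which depend only on $p$ and may
change from one occurrence to the next.  Constants with other
dependencies are written $C'$.

The assumption $p>1$ enters through the positive stable law of index
$1/p$.  This law has a density $f$ on $(0,\infty)$, characterized by
\begin{equation}\label{E:stable}
  e^{-\lambda^{1/p}}=\int_0^\infty e^{-\lambda u}f(u)\,du\qquad(\lambda\ge0).
\end{equation}
It is classical (see \cite[Chapter 2]{Zolotarev}) that $f$ is
continuous and positive, that $u^{1+1/p}f(u)$ has a finite positive
limit as $u\to\infty$, and that $-u^{1/(p-1)}\log f(u)$ has a finite
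positive limit as $u\to0^+$.  Consequently
\begin{equation}\label{E:density}
  f(u)\ge c\,u^{-1-1/p}\exp\bigl(-Cu^{-1/(p-1)}\bigr)\qquad(u>0).
\end{equation}

\section{The Wills functional}\label{S:Wills}

Let $g$ be a standard Gaussian vector in $\R^n$, and for $v\in\R^n$ put
$Y_v:=\inprod{g}{v}-\frac12\norm{v}^2$.  The \dfn{Wills functional} of
a finite set $V\subseteq\R^n$ is
\[
  W(V):=\E\max_{v\in V}e^{Y_v}.
\]
The formula for the Gaussian moment generating function gives
$\E e^{Y_v}=1$ and, for every $z\in\C$,
\begin{equation}\label{E:Gauss}
  \E\,e^{zY_v+(1-z)Y_{v'}}=\exp\Bigl(-\tfrac12z(1-z)\norm{v-v'}^2\Bigr).
\end{equation}
We will use \eqref{E:Gauss} twice.  On the line $\Re z=\frac12$ it
produces the Gaussian kernels out of which \eqref{E:stable} builds
$e^{-d(x,y)}$, and for real $z>1$ it gives a tail bound.  The first use
requires a way to pass from that line to the point $z=1$.

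\begin{lemma}\label{T:half-plane}
  Let $F(z)=\sum_ic_ie^{zy_i}$ be a finite sum with $c_i,y_i\in\R$, and
  let $M=\max_iy_i$.  Then
  \[
    \abs{F(1)}^2\le\frac{2}{\pi}\,e^M\int_\R
    \abs{F(\tfrac12+i\tau)}^2\frac{\tau^2}{(\frac14+\tau^2)^3}\,d\tau .
  \]
\end{lemma}

\begin{proof}
  The function $H(z):=F(z)e^{-Mz}(z-\frac12)z^{-2}$ is holomorphic for
  $\Re z>0$ and bounded for $\Re z\ge\frac12$.  So $H(1)$ is the
  Poisson integral of its values on the line $\Re z=\frac12$, and by
  Jensen's inequality
  \[
    \abs{H(1)}^2\le\int_\R\abs{H(\tfrac12+i\tau)}^2
    \frac{d\tau}{2\pi(\frac14+\tau^2)}.
  \]
  Now substitute $H(1)=\frac12e^{-M}F(1)$ and
  $\abs{H(\frac12+i\tau)}^2
  =e^{-M}\abs{F(\frac12+i\tau)}^2\tau^2(\frac14+\tau^2)^{-2}$.
\end{proof}

\begin{thm}\label{T:Wills}
  Let $B$ be a finite metric space and let $\varphi:B\to\R^n$ satisfy
  \eqref{E:Schoenberg}.  Then for $0<\sigma\le1$,
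  \[
    \abs{B}\le C\exp\bigl(C\sigma^{-2/(p-1)}\bigr)\,W\bigl(\sigma\varphi(B)\bigr).
  \]
\end{thm}

\begin{proof}
  Let $\mu=\sum_{x\in B}c_x\delta_x$ have total mass $1$, and define
  \[
    Q(u):=\sum_{x,y\in B}c_xc_ye^{-u\,d(x,y)^p},\qquad
    F(z):=\sum_{x\in B}c_xe^{zY_{\sigma\varphi(x)}}.
  \]
  Then $Q\ge0$, since Gaussian kernels are positive semidefinite, and
  $\mathcal{E}(\mu)=\int_0^\infty Q(u)f(u)\,du$ by \eqref{E:stable}.
  Also $\E F(1)=1$.  If $z=\frac12+i\tau$ then $1-z=\overline{z}$, so
  \eqref{E:Gauss} and \eqref{E:Schoenberg} give
  \[
    \E\abs{F(\tfrac12+i\tau)}^2=Q\bigl(\tfrac12\sigma^2(\tfrac14+\tau^2)\bigr).
  \]
  Apply Lemma \ref{T:half-plane} to $F$, take square roots and
  expectations, and use the Cauchy--Schwarz inequality.  Since
  $\E e^M=W(\sigma\varphi(B))$, the result is
  \[
    1\le\frac2\pi\,W\bigl(\sigma\varphi(B)\bigr)\,I,\qquad\text{where}\quad
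    I:=\int_\R Q\bigl(\tfrac12\sigma^2(\tfrac14+\tau^2)\bigr)
    \frac{\tau^2}{(\frac14+\tau^2)^3}\,d\tau .
  \]
  Let $u_0:=\sigma^2/8\le1$.  Substituting $s=\frac14+\tau^2$, using
  $\abs{\tau}\le\sqrt{s}$, and then substituting $u=4u_0s$, we get
  \[
    I\le\int_{1/4}^\infty Q(4u_0s)\,s^{-5/2}\,ds
    =8\int_{u_0}^\infty Q(u)\Bigl(\frac{u_0}{u}\Bigr)^{3/2}\frac{du}{u}
    \le8\int_{u_0}^\infty Q(u)\,u^{-1-1/p}\,du .
  \]
  By \eqref{E:density}, the last expression is at most
  $C\exp\bigl(Cu_0^{-1/(p-1)}\bigr)\mathcal{E}(\mu)$.  This gives the
  stated bound for $\mathcal{E}(\mu)^{-1}$, and hence for $\abs{B}$.
\end{proof}

The advantage of $W$ is that it submits to union bounds.  The next
lemma is a form of Dudley's chaining argument \cite{Dudley}; closely
related estimates for the Wills functional appear in
\cite{Mourtada,DGZ}.

\begin{lemma}\label{T:chaining}
  Let $V_0,\dots,V_J\subseteq\R^n$ be finite sets such that, for
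  $1\le j\le J$, each point of $V_j$ is within distance $\rho_j>0$ of
  $V_{j-1}$.  Then for any $h_1,\dots,h_J\ge0$,
  \[
    W(V_J)\le\exp\Bigl(\sum_{j=1}^J\rho_j\sqrt{2h_j}\Bigr)
    \Bigl(\#V_0+\sum_{j=1}^Je^{-h_j}\,\#V_j\Bigr).
  \]
\end{lemma}

\begin{proof}
  Fix $j$, and put $\Delta:=\rho_j\sqrt{2h_j}$ and
  $\theta:=\Delta/\rho_j^2$.  Given $v\in V_j$, choose $v'\in V_{j-1}$
  with $\norm{v-v'}\le\rho_j$.  Whether or not $Y_v-Y_{v'}$ exceeds
  $\Delta$, we have
  \[
    e^{Y_v}\le e^{\Delta+Y_{v'}}+e^{Y_v+\theta(Y_v-Y_{v'}-\Delta)}.
  \]
  By \eqref{E:Gauss} with $z=1+\theta$, the last term has expectation
  at most
  \[
    \exp\bigl(\tfrac12\theta(1+\theta)\rho_j^2-\theta\Delta\bigr)=e^{\Delta/2-h_j}.
  \]
  Hence $W(V_j)\le e^{\Delta}\bigl(W(V_{j-1})+e^{-h_j}\#V_j\bigr)$.
  Since $W(V_0)\le\#V_0$, the lemma follows by induction.
\end{proof}

\section{Magnitude, entropy, and diversity}\label{S:entropy}

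Combining the two estimates above removes the embedding from the
picture.  All of our upper bounds for $p>1$ come from choosing the
parameters in the following result.

\begin{thm}\label{T:entropy}
  Let $A$ be a compact space of $p$-negative type.  Let $r>0$ and
  $h_1,h_2,\dotsc\ge0$, and put
  $w:=\sum_{j\ge1}(2^{-j}r)^{p/2}\sqrt{h_j}$.  Then
  \[
    \abs{A}\le C\exp\bigl(Cw^{2/(p+1)}\bigr)
    \Bigl(P(A,r)+\sum_{j\ge1}e^{-h_j}P(A,2^{-j}r)\Bigr).
  \]
\end{thm}

\begin{proof}
  We may assume $w<\infty$.  Let $B\subseteq A$ be finite, let
  $\varphi$ satisfy \eqref{E:Schoenberg}, and for $j\ge0$ let $B_j$ be
  a maximal $2^{-j}r$-separated subset of $B$.  Then
  $\#B_j\le P(A,2^{-j}r)$, and $B_J=B$ for large $J$.  Lemma
  \ref{T:chaining} applies to $V_j=\sigma\varphi(B_j)$ with
  $\rho_j=\sigma(2^{1-j}r)^{p/2}$, so Theorem \ref{T:Wills} gives
  \[
    \abs{B}\le C\exp\bigl(C\sigma^{-2/(p-1)}+C\sigma w\bigr)
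    \Bigl(P(A,r)+\sum_{j\ge1}e^{-h_j}P(A,2^{-j}r)\Bigr)
  \]
  for $0<\sigma\le1$.  Take $\sigma=1$ if $w\le1$, and
  $\sigma=w^{-(p-1)/(p+1)}$ otherwise.  Then both $\sigma^{-2/(p-1)}$
  and $\sigma w$ are at most $\max\{1,w^{2/(p+1)}\}$.  Finally take the
  supremum over $B$.
\end{proof}

For $p=2$ the exponent $2/(p+1)$ is the one in Meckes's bound
$\abs{K}\le\exp(CV_1(K)^{2/3})$ for convex bodies $K\subseteq\R^n$
\cite[Corollary 4.1]{Meckes-HT}.  The gain in Theorem \ref{T:entropy}
is that only scales below $r$ contribute to the exponential factor.

\begin{cor}\label{T:scales}
  Let $A$ be a compact space of $p$-negative type and let $0<q<p$.
  \begin{enumerate}
  \item There is a $C'$ depending only on $p$ and $q$ such that, for
    all $t>0$,
    \[
      \abs{tA}\le C'\sum_{j\ge0}\exp(-2^{qj})\,P(A,2^{-j}/t).
    \]
  \item If $\log P(A,\eps)\le K\eps^{-q}$ for $0<\eps\le1$, then there
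    is a $C'$ depending only on $p$, $q$, and $K$ such that, for all
    $t>0$ and $0<r\le1$,
    \[
      \abs{tA}\le C'P(A,r)\exp\Bigl(C'\bigl(t^pr^{p-q}\bigr)^{1/(p+1)}\Bigr).
    \]
  \end{enumerate}
\end{cor}

\begin{proof}
  For (1), apply Theorem \ref{T:entropy} to $tA$ with radius $1$ and
  $h_j=2^{qj}$.  For (2), apply it to $tA$ with radius $tr$ and
  $h_j=K(2^{-j}r)^{-q}+j$.  Then
  \[
    \sum_{j\ge1}e^{-h_j}P(A,2^{-j}r)\le\sum_{j\ge1}e^{-j}<1\le P(A,r),
  \]
  and since $h_j\le(K2^{qj}+j)r^{-q}$ and $q<p$, we have
  $w\le C'(t^pr^{p-q})^{1/2}$.
\end{proof}

By part (1), an estimate $P(A,\eps)=O(\eps^{-s})$ implies
$\abs{tA}=O(t^s)$, without even a logarithmic loss.

Say that $A$ has \dfn{doubling dimension at most $D$}, where $D\ge1$,
if for each $\eps>0$ every closed ball of radius $2\eps$ in $A$ can be
covered by at most $2^D$ closed balls of radius $\eps$.  By comparing
volumes, a subset of an $n$-dimensional normed space has doubling
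dimension at most $n\log_25<3n$.

\begin{lemma}\label{T:doubling-lemma}
  If a compact metric space $A$ has doubling dimension at most $D$,
  then $P(A,2^{-j}r)\le4^{Dj}P(A,r)$ for all $r>0$ and $j\ge1$, and
  $P(A,D)\le4^D\abs{A}_+$.
\end{lemma}

\begin{proof}
  A ball of radius $2^j\eps$ is covered by at most $2^{D(j+1)}$ balls
  of radius $\eps/2$, so it contains at most that many points of an
  $\eps$-separated set.  The first claim follows.  If $B$ is a
  $D$-separated set of size $P(A,D)$, then for each $x\in B$,
  \[
    \sum_{y\in B}e^{-d(x,y)}\le1+\sum_{j\ge1}2^{D(j+1)}e^{-2^{j-1}D}
    \le\Bigl(1+\sum_{j\ge1}2^{j+1}e^{-2^{j-1}}\Bigr)^D\le4^D .
  \]
  So the uniform probability measure on $B$ has energy at most
  $4^D/P(A,D)$.
\end{proof}

\begin{thm}\label{T:doubling}
  If $A$ is a compact space of $p$-negative type with doubling
  dimension at most $D$, then
  $\abs{A}_+\le\abs{A}\le e^{CD}\abs{A}_+$.
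\end{thm}

\begin{proof}
  Apply Theorem \ref{T:entropy} with $r=D$ and $h_j=2Dj$.  Then
  $w\le CD^{(p+1)/2}$, and by Lemma \ref{T:doubling-lemma},
  \[
    \abs{A}\le Ce^{CD}P(A,D)\sum_{j\ge0}(4/e^2)^{Dj}\le e^{CD}\abs{A}_+ .\qedhere
  \]
\end{proof}

\section{Dimensions}\label{S:dimension}

We can now prove the main result.

\begin{thm}\label{T:main}
  Let $A$ be a compact metric space of $p$-negative type, where $p>1$.
  \begin{enumerate}
  \item $\umagdim A=\uboxdim A$.
  \item If $\beta(A)<p$, then $\abs{tA}<\infty$ for all $t>0$, and
    \[
      \lboxdim A\le\lmagdim A\le\frac{p}{p-\beta(A)}\,\lboxdim A .
    \]
    In particular, $\lmagdim A=\lboxdim A$ if the common value in (1)
    is finite.
  \item If $\boxdim A$ exists, or if $\magdim A$ exists and is finite,
    then both exist and they are equal.
  \end{enumerate}
\end{thm}

\begin{proof}
  Suppose first that $\beta(A)<q<p$.  Then Corollary \ref{T:scales}(2)
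  applies, so $\abs{tA}$ is finite for all $t$.  Choosing
  $r=t^{-p/(p-q)}$ there gives
  \[
    \abs{tA}\le C'P\bigl(A,t^{-p/(p-q)}\bigr)\qquad(t\ge1),
  \]
  with $C'$ independent of $t$.  Take logarithms, divide by $\log t$,
  and let $t\to\infty$ and then $q\downarrow\beta(A)$.  This yields
  \[
    \lmagdim A\le\frac{p}{p-\beta(A)}\,\lboxdim A
    \qquad\text{and}\qquad
    \umagdim A\le\frac{p}{p-\beta(A)}\,\uboxdim A .
  \]
  If $\uboxdim A<\infty$ then $\beta(A)=0$, and these inequalities
  together with \eqref{E:easy} show that the upper dimensions agree and
  the lower dimensions agree.  If $\uboxdim A=\infty$ then (1) follows
  from \eqref{E:easy} alone.  This proves (1) and (2).  Part (3)
  follows from (1) and (2), except when $\boxdim A=\infty$, and in that
  case $\lmagdim A=\infty$ by \eqref{E:easy}.
\end{proof}

\begin{cor}\label{T:examples}
  The conclusions of Theorem \ref{T:main} hold for all compact subsets
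  of a Hilbert space, with $p=2$, and for all compact subsets of $L_p$
  when $1<p\le2$.
\end{cor}

The theorem also shows that an arbitrarily slight change of metric
repairs every counterexample to Meckes's question.

\begin{cor}\label{T:snowflake}
  If $(A,d)$ is any compact space of negative type and $0<\theta<1$,
  then
  \[
    \uboxdim(A,d)=\theta\,\umagdim(A,d^\theta).
  \]
  If this number is finite, the same identity holds for the lower
  dimensions.
\end{cor}

\begin{proof}
  The space $(A,d^\theta)$ has $(1/\theta)$-negative type, and its
  Minkowski dimensions are those of $(A,d)$ divided by $\theta$.
\end{proof}

When the dimensions are infinite, magnitude goes on to detect the
metric order, as long as the latter is less than $p$.

\begin{prop}\label{T:order}
  If $A$ is a compact space of $p$-negative type with $\beta(A)<p$,
  then
  \[
    \inf\bigl\{\gamma>0\bigm|\log\abs{tA}=O(t^\gamma)\text{ as }t\to\infty\bigr\}
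    =\frac{\beta(A)}{1+\beta(A)} .
  \]
\end{prop}

\begin{proof}
  For $\beta(A)<q<p$, Corollary \ref{T:scales}(2) with
  $r=t^{-1/(1+q)}$ gives $\log\abs{tA}=O(t^{q/(1+q)})$.  Conversely,
  suppose $\log\abs{tA}=O(t^\gamma)$ with $0<\gamma<1$.  Put
  $h=\log(2P(A,\eps))$ and $t=h/\eps$.  Then \eqref{E:lower} gives
  $\abs{tA}\ge e^h/3$, so $h=O((h/\eps)^\gamma)$ as $\eps\to0^+$.
  Therefore $\beta(A)\le\gamma/(1-\gamma)$.
\end{proof}

\section{Stars and balls}\label{S:sharp}

To show that the preceding results are sharp we need sets whose
magnitude is much larger than their maximum diversity, and therefore
test measures which change sign.  We obtain the weights from Chebyshev
polynomials.  In this section we write
\[
  a:=\tfrac12-2^{-p}>0,\qquad L(m,t):=\min\bigl\{m,(mt^p)^{1/(p+1)}\bigr\}.
\]

\begin{lemma}\label{T:Chebyshev}
  For each integer $m\ge1$ and each $t>0$ there are
  $c_0,\dots,c_m\in\R$ with $\sum_jc_j=1$ and $\sum_j\abs{c_j}\le13^m$
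  such that the function
  \[
    \Phi(s):=\sum_{j,k=0}^mc_jc_k\exp\Bigl(-s\Bigl(\frac{j+k}{m}\Bigr)^{1/p}\Bigr)
  \]
  satisfies $\Phi(s)\le1$ for all $s\ge0$, and
  $\Phi(s)\le5e^{-aL(m,t)}$ for all $s\ge t$.
\end{lemma}

\begin{proof}
  Write $L=L(m,t)$ and $\eta=L^2/m^2\le1$.  With $T_m$ the Chebyshev
  polynomial of the first kind, define the $c_j$ by
  \[
    R(y)=\sum_{j=0}^mc_jy^j:=\frac{T_m(2e^\eta y-1)}{T_m(2e^\eta-1)} .
  \]
  Then $R(1)=1$ and $\abs{R}\le1$ on $[0,1]$.  Since
  \[
    T_m(2e^\eta-1)\ge T_m(1+2\eta)\ge\tfrac12(1+2\sqrt\eta)^m\ge\tfrac12e^{L},
  \]
  we have $\abs{R}\le2e^{-L}$ on $[0,e^{-\eta}]$.  All roots of $R$ are
  positive, so its coefficients alternate in sign and
  $\sum_j\abs{c_j}=\abs{R(-1)}\le T_m(2e+1)\le(4e+2)^m\le13^m$.

  By \eqref{E:stable},
  \[
    \Phi(s)=\int_0^\infty R\bigl(e^{-us^p/m}\bigr)^2f(u)\,du\le1 .
  \]
  Let $u_1:=L^{1-p}$.  If $s\ge t$ and $u\ge u_1$, then $us^p/m\ge\eta$
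  because $t^p\ge L^{p+1}/m$.  So the range $u\ge u_1$ contributes at
  most $4e^{-2L}$ to the integral.  By \eqref{E:stable} with
  $\lambda=(L/2)^p$, the remaining range contributes at most
  \[
    \int_0^{u_1}f(u)\,du\le e^{\lambda u_1-\lambda^{1/p}}=e^{-aL}.\qedhere
  \]
\end{proof}

Let $S_m\subseteq\ell_p$ be the \dfn{star} consisting of $0$ and the
points
\[
  (j/m)^{1/p}e_{i,j}\qquad(1\le j\le m,\ 1\le i\le500^m),
\]
where the $e_{i,j}$ are distinct standard basis vectors.  We call $j$
the level of such a point.  Any subset of $\ell_p$ made up of $0$ and
positive multiples of distinct basis vectors has $p$-negative type,
even if $p>2$, since the map $\lambda e\mapsto\lambda^{p/2}e\in\ell_2$
satisfies \eqref{E:Schoenberg}.

\begin{prop}\label{T:star}
  For all $m\ge1$ and $t>0$, $\abs{tS_m}\ge\frac16e^{aL(m,t)}$.
\end{prop}

\begin{proof}
  With the $c_j$ of Lemma \ref{T:Chebyshev}, let $\mu$ put mass $c_0$
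  at $0$ and spread mass $c_j$ uniformly over level $j$.  Distinct
  points at levels $j$ and $k$ are at distance $((j+k)/m)^{1/p}$, where
  $0$ is at level $0$.  Correcting for the diagonal, the energy of
  $\mu$ in $tS_m$ is at most
  \[
    \Phi(t)+500^{-m}\sum_{j\ge1}c_j^2\le5e^{-aL(m,t)}+(169/500)^m\le6e^{-aL(m,t)}.
    \qedhere
  \]
\end{proof}

This shows that the exponent $2/(p+1)$ in Theorem \ref{T:entropy}
cannot be lowered.  Indeed, for $A=S_m$, $r=2$, and
$h_j=\log\#S_m+j$, the last factor in that theorem is at most $2$ and
$w\le C\sqrt m$, whereas $\abs{S_m}\ge\frac16\exp(am^{1/(p+1)})$.

It also shows that the exponential dependence on $D$ in Theorem
\ref{T:doubling} is necessary for every $p$.  The space $tS_m$ has at
most $2^{10m}$ points, hence doubling dimension at most $10m$.  For
$t=\delta m$ with $0<\delta\le1$,
\[
  \frac{\abs{tS_m}}{\abs{tS_m}_+}\ge\frac16
  \exp\Bigl(\bigl(a\delta^{p/(p+1)}-2\delta\bigr)m\Bigr),
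\]
and the coefficient of $m$ is positive for small $\delta$.  The same
phenomenon occurs for Euclidean balls.

\begin{thm}\label{T:kappa}
  Let $\kappa_n$ be the least constant such that
  $\abs{A}\le\kappa_n\abs{A}_+$ for all compact $A\subseteq\R^n$.
  There are absolute constants $c,C>0$ such that
  $ce^{cn}\le\kappa_n\le e^{Cn}$.
\end{thm}

\begin{proof}
  Take $p=2$, so that $a=\frac14$.  The upper bound is a case of
  Theorem \ref{T:doubling}.  For the lower bound, let $0<\delta\le1$
  and apply Lemma \ref{T:Chebyshev} with $m=n$ and $t=\delta n$, so
  that $L:=L(n,t)=\delta^{2/3}n$.  Let $X=n^{-1/2}g$.  The usual
  Chernoff bounds for the chi-squared distribution give
  \[
    \Prob\bigl(\norm{X}<\tfrac12\bigr)\le\bigl(\tfrac14e^{3/4}\bigr)^{n/2}\le e^{-n/4},
    \qquad
    \Prob\bigl(\norm{X}>5\bigr)\le(5e^{-12})^n .
  \]
  Let $\nu_j$ be the law of $2t\sqrt{j/n}\,X$, and let
  $\nu=\sum_jc_j\nu_j$.  The difference of independent samples from
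  $\nu_j$ and $\nu_k$ is distributed as $2t\sqrt{(j+k)/n}\,X$, so
  \[
    \mathcal{E}(\nu)=\E\,\Phi\bigl(2t\norm{X}\bigr)\le5e^{-L/4}+e^{-n/4}.
  \]
  Define $\mu$ in the same way as $\nu$, but with $X$ replaced by $0$
  on the event $\norm{X}>5$.  Then $\mu$ has mass $1$ and is supported
  on the ball $A$ of radius $10t$ about the origin, and
  \[
    \mathcal{E}(\mu)\le\mathcal{E}(\nu)+2\cdot169^n\,\Prob\bigl(\norm{X}>5\bigr)
    \le\mathcal{E}(\nu)+2e^{-n}\le8e^{-L/4}.
  \]
  Since $\abs{A}_+\le e^{20t}$, we obtain
  $\kappa_n\ge\frac18\exp\bigl((\frac14\delta^{2/3}-20\delta)n\bigr)$.
  It remains to fix a small $\delta$.
\end{proof}

Finally, by gathering stars at widely separated scales, we show that
neither the factor nor the hypothesis in Theorem \ref{T:main}(2) can be
improved.  For $p=2$ the examples lie in Hilbert space.

\begin{thm}\label{T:sharp}
  Let $p>1$.
  \begin{enumerate}
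  \item For any $0<\beta<p$ and $0<s<\infty$ there is a compact set
    $A\subseteq\ell_p$ of $p$-negative type with
    \[
      \beta(A)=\beta,\qquad\lboxdim A=s,\qquad\lmagdim A=\frac{ps}{p-\beta}.
    \]
  \item There is a compact set $A\subseteq\ell_p$ of $p$-negative type
    with $\beta(A)=p$, $\lboxdim A=0$, and $\abs{tA}=\infty$ for all
    $t>0$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Given numbers $r_k\downarrow0$ and strictly increasing positive
  integers $m_k$, let $A=\bigcup_{k\ge1}r_kS_{m_k}$, where different
  stars use disjoint sets of coordinates.  Then $A$ is compact and of
  $p$-negative type.  Put $n_k:=500^{m_k}$.  The top level of the $k$th
  star is $r_k$-separated, and all later stars lie within distance
  $r_{k+1}$ of $0$.  Hence, as $k\to\infty$,
  \begin{equation}\label{E:counts}
    P(A,r_k)\ge n_k,\qquad
    P(A,2r_{k+1})\le1+\sum_{i\le k}\#S_{m_i}=n_k^{1+o(1)} .
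  \end{equation}
  In particular $\beta(A)=\beta$ whenever $m_k=r_k^{-\beta+o(1)}$.

  For (2), take $r_1=1$, $m_k=\lceil kr_k^{-p}\rceil$, and
  $r_{k+1}=n_k^{-k}$.  Then $k=r_k^{-o(1)}$, so $\beta(A)=p$, and
  $\lboxdim A=0$ by \eqref{E:counts}.  For each $t>0$ we have
  $L(m_k,tr_k)\ge\min\{k,(kt^p)^{1/(p+1)}\}\to\infty$, so
  $\abs{tA}=\infty$ by Proposition \ref{T:star}.

  For (1), take $m_k=\lceil r_k^{-\beta}\rceil$ and
  $r_{k+1}=n_k^{-1/s}$, with $r_1$ so small that $r_k\downarrow0$ and
  $m_k$ is strictly increasing.  Then $\beta(A)=\beta$.  For
  $r_{k+1}\le\eps\le r_k$ we have $P(A,\eps)\ge n_k\ge\eps^{-s}$, while
  $P(A,2r_{k+1})\le r_{k+1}^{-s-o(1)}$.  So $\lboxdim A=s$, and
  $\lmagdim A\le ps/(p-\beta)$ by Theorem \ref{T:main}.

  For the reverse inequality, fix $\gamma$ with $1-\beta/p<\gamma<1$,
  and suppose $r_k^{-\gamma}\le t\le r_{k+1}^{-\gamma}$.  If
  $t\ge(\log n_k)/r_k$, then \eqref{E:lower} with $\eps=r_k$ gives
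  \[
    \abs{tA}\ge\tfrac12n_k=\tfrac12r_{k+1}^{-s}\ge\tfrac12t^{s/\gamma}.
  \]
  Otherwise $\log t=O(\log(1/r_k))$.  On the other hand,
  \[
    L(m_k,tr_k)\ge\min\Bigl\{r_k^{-\beta},\,r_k^{-(\beta-p(1-\gamma))/(p+1)}\Bigr\},
  \]
  which is a fixed positive power of $1/r_k$.  So in this case
  Proposition \ref{T:star} gives $\abs{tA}\ge t^{s/\gamma}$ once $k$ is
  large.  Therefore $\lmagdim A\ge s/\gamma$, and we let
  $\gamma\downarrow1-\beta/p$.
\end{proof}

\section{Afterword: subsets of $L_1$}\label{S:L1}

When $p=1$ the stable law in \eqref{E:stable} is a point mass and the
argument above breaks down.  By Pendyala's example, no bound on the
Minkowski dimension can restore the theorem for general spaces of
negative type.  For subsets of $L_1$, however, something remains,
because $e^{-d(x,y)}$ is then the probability that $x$ and $y$ share a
cell of a random partition.  This is the familiar Poisson hyperplane
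construction, used for example in the random binning of \cite{RR}.

Let $B\subseteq L_1(\Omega)$ be finite.  For each nonempty proper
subset $U\subseteq B$, let $\lambda_U$ be the measure of the set of
$(\omega,s)\in\Omega\times\R$ for which $\{x\in B\mid x(\omega)>s\}=U$.
Say that $U$ \dfn{splits} $B'\subseteq B$ if $B'$ meets both $U$ and
its complement.  By Fubini's theorem,
\[
  \Lambda(B'):=\sum_{U\text{ splits }B'}\lambda_U
  =\int_\Omega\Bigl(\max_{x\in B'}x(\omega)-\min_{x\in B'}x(\omega)\Bigr)d\omega,
\]
and in particular $\Lambda(\{x,y\})=d(x,y)$.  Select each $U$
independently with probability $1-e^{-\lambda_U}$, and let $\Pi$ be the
partition of $B$ generated by the selected sets.  Then $x$ and $y$
share a cell with probability $e^{-d(x,y)}$.  If $\mu(B)=1$, two
applications of the Cauchy--Schwarz inequality give
\[
  1\le\E\Bigl[(\#\Pi)^{1/2}\Bigl(\sum_{G\in\Pi}\mu(G)^2\Bigr)^{1/2}\Bigr]
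  \le(\E\,\#\Pi)^{1/2}\,\mathcal{E}(\mu)^{1/2}.
\]
Thus
\begin{equation}\label{E:cells}
  \abs{B}\le\E\,\#\Pi .
\end{equation}

\begin{thm}\label{T:L1}
  Let $A\subseteq L_1$ be compact.
  \begin{enumerate}
  \item If $A$ lies in an $n$-dimensional subspace, then
    $\abs{A}\le C'\abs{A}_+$ with $C'$ depending only on $n$.  Moreover
    $\umagdim A=\uboxdim A$ and $\lmagdim A=\lboxdim A$.
  \item If $\uboxdim A<1$, then $\umagdim A=\uboxdim A$.  Moreover
    $\magdim A$ exists if and only if $\boxdim A$ does.
  \end{enumerate}
\end{thm}

\begin{proof}
  (1) Let $B\subseteq A$ be finite, and cover it by at most $P(A,1)$
  subsets $B'$, each lying within distance $1$ of a point $x_0\in B$.
  Let $b_1,\dots,b_n$ be an Auerbach basis of the subspace, so that the
  $b_i$ and their coordinate functionals all have norm $1$.  Then
  $\abs{x-x_0}\le\sum_i\abs{b_i}$ almost everywhere for $x\in B'$, so
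  $\Lambda(B')\le2n$.  If $N$ of the selected sets split $B'$, then at
  most $2^N$ cells meet $B'$, and
  \[
    \E\,2^N=\prod_{U\text{ splits }B'}\bigl(2-e^{-\lambda_U}\bigr)\le e^{\Lambda(B')}.
  \]
  By \eqref{E:cells}, $\abs{A}\le e^{2n}P(A,1)$.  Lemma
  \ref{T:doubling-lemma} with $D=3n$ shows that
  $P(A,1)\le C'\abs{A}_+$.  Applied to $tA$, the first of these bounds
  reads $\abs{tA}\le e^{2n}P(A,1/t)$, which with \eqref{E:easy} gives
  the equalities of dimensions.

  (2) Write $\overline{s}=\uboxdim A$ and $\underline{s}=\lboxdim A$,
  and let $\overline{s}<q<1$.  Given a finite $B\subseteq A$ and
  $0<r\le1$, let $B_j$ be a maximal $2^{-j}r$-separated subset of $B$.
  For $j\ge1$ assign to each point of $B_j$ a parent in $B_{j-1}$
  within distance $2^{1-j}r$.  Form the partition $\Pi$ for $tB$.  A
  cell which misses $B_0$ meets some $B_j$ with $j\ge1$ minimal, and so
  contains a point of $B_j$ but not its parent.  A point of $B_j$ is
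  separated from its parent with probability at most $2^{1-j}rt$.  By
  \eqref{E:cells}, therefore,
  \[
    \abs{tA}\le P(A,r)+t\sum_{j\ge1}2^{1-j}r\,P(A,2^{-j}r)\le P(A,r)+C'tr^{1-q},
  \]
  with $C'$ independent of $r$ and $t$.  Taking $r=1/t$ gives
  $\abs{tA}=O(t^q)$, so $\umagdim A=\overline{s}$ by \eqref{E:easy}.
  If $\underline{s}=\overline{s}$, then \eqref{E:easy} also shows that
  $\magdim A$ exists.

  Suppose instead that $\underline{s}<\overline{s}$.  For
  $s>\underline{s}$ there are arbitrarily small $r$ with
  $P(A,r)\le r^{-s}$, and taking $t=r^{-(1-q+s)}$ shows that
  $\lmagdim A\le s/(1-q+s)$.  Letting $s\downarrow\underline{s}$ and
  $q\downarrow\overline{s}$ gives
  $\lmagdim A\le\underline{s}/(1-\overline{s}+\underline{s})<\overline{s}$,
  so $\magdim A$ does not exist.
\end{proof}

Part (1) covers every finite-dimensional normed space of negative type,
since such a space is linearly isometric to a subspace of $L_1$
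\cite[Corollary 3.5]{Meckes-pd}.  The threshold in part (2) is exact.
The set $A=\{0\}\cup\{e_k/k\mid k\ge1\}\subseteq\ell_1$, whose closed
convex hull is one of the examples of \cite{LM-extremal}, has Minkowski
dimension $1$.  It is the vertex set of a tree, and the formula for the
magnitude of a finite weighted tree (see \cite[Section 3.1]{Bouafia})
gives
\[
  \abs{tA}=1+\sum_{k\ge1}\tanh\frac{t}{2k}=\infty\qquad(t>0).
\]
By contrast, Theorem \ref{T:main} shows that the same set has magnitude
dimension $1$ in $\ell_p$ for every $p>1$.  We do not know an intrinsic
description of all the spaces of negative type for which magnitude
dimension and Minkowski dimension agree.

\begin{thebibliography}{99}

\bibitem{AdHe} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and
    Potential Theory}, Springer, Berlin, 1996.

\bibitem{Bouafia} P.~Bouafia, Magnitude and diversity of trees,
  arXiv:2605.03681.

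\bibitem{DGZ} M.~Dospolova, M.~Germanskov, and D.~Zaporozhets,
  Regularity of Gaussian processes, metric entropy and the Wills
  functional, arXiv:2611.21460.

\bibitem{Dudley} R.~M. Dudley, The sizes of compact subsets of Hilbert
  space and continuity of Gaussian processes, \emph{J. Funct. Anal.}
  \textbf{1} (1967), 290--330.

\bibitem{KT} A.~N. Kolmogorov and V.~M. Tikhomirov, $\eps$-entropy and
  $\eps$-capacity of sets in function spaces, \emph{Uspekhi Mat. Nauk}
  \textbf{14} (1959), no.~2, 3--86.

\bibitem{Leinster} T.~Leinster, The magnitude of metric spaces,
  \emph{Doc. Math.} \textbf{18} (2013), 857--905.

\bibitem{LM-extremal} T.~Leinster and M.~Meckes, Spaces of extremal
  magnitude, arXiv:2112.12889.

\bibitem{LW} T.~Leinster and S.~Willerton, On the asymptotic magnitude
  of subsets of Euclidean space, \emph{Geom. Dedicata} \textbf{164}
  (2013), 287--310.

\bibitem{Meckes-pd} M.~W. Meckes, Positive definite metric spaces,
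  \emph{Positivity} \textbf{17} (2013), 733--757.

\bibitem{Meckes-dim} M.~W. Meckes, Magnitude, diversity, capacities,
  and dimensions of metric spaces, \emph{Potential Anal.} \textbf{42}
  (2015), 549--572; arXiv:1308.5407.

\bibitem{Meckes-iv} M.~W. Meckes, On the magnitude and intrinsic
  volumes of a convex body in Euclidean space, arXiv:1904.08923.

\bibitem{Meckes-HT} M.~W. Meckes, Magnitude and Holmes--Thompson
  intrinsic volumes of convex bodies, arXiv:2206.02600.

\bibitem{Mourtada} J.~Mourtada, Universal coding, intrinsic volumes,
  and metric complexity, arXiv:2303.07279.

\bibitem{Pendyala} V.~S. Pendyala, Thirteen results in magnitude
  theory, arXiv:2610.13958.

\bibitem{RR} A.~Rahimi and B.~Recht, Random features for large-scale
  kernel machines, \emph{Advances in Neural Information Processing
    Systems} \textbf{20} (2007).

\bibitem{Schoenberg} I.~J. Schoenberg, Metric spaces and positive
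  definite functions, \emph{Trans. Amer. Math. Soc.} \textbf{44}
  (1938), 522--536.

\bibitem{Vitale} R.~A. Vitale, The Wills functional and Gaussian
  processes, \emph{Ann. Probab.} \textbf{24} (1996), 2172--2178.

\bibitem{Zolotarev} V.~M. Zolotarev, \emph{One-dimensional Stable
    Distributions}, Transl. Math. Monogr. 65, Amer. Math. Soc.,
  Providence, RI, 1986.

\end{thebibliography}

\end{document}
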